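\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\mlr}{\mathbf{mlr}}
\newcommand{\comp}{\mathbf{comp}}
\newcommand{\Ncal}{\mathcal{N}}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Independent joins and charged fireworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Levin--V'yugin algebra consists of the Turing-invariant properties of sequences, two properties being identified when they agree almost surely on the output of every probabilistic algorithm. The computable degree and the Martin-L\"of random degrees form two of its atoms. V'yugin constructed infinitely many others, about which little is known. In this paper, we show that non-random atoms can cancel each other: there are two probabilistic algorithms whose independent outputs do not have random degree, although their join does. More precisely, we construct a real-valued Turing invariant, the charge, and algorithms of every computable charge, such that charges add under independent joins and a join has random degree exactly when its total charge is zero. In particular, every countable torsion-free abelian group embeds in the monoid of atoms. Further, we prove that a non-computable independent half of a random degree almost surely computes a random real. We deduce that, on a cone, every degree-invariant atom which is preserved by independent random oracles is either the computable atom or consists of reals which compute random reals.
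\end{abstract}

\section{Background}

\subsection{The Levin--V'yugin algebra and independent joins}

A \emph{probabilistic algorithm} is a Turing functional run on a uniformly random oracle. A run \emph{succeeds} if its output is infinite, and statements about outputs always refer to successful runs. A class is \emph{negligible} if every probabilistic algorithm hits it with probability zero. The Turing-invariant Borel classes, modulo the negligible ones, form the \emph{Levin--V'yugin algebra}~\cite{LV77}. It classifies the kinds of information that chance and computation can produce together. See~\cite{HP} for a survey.

Levin observed that the class $\comp$ of computable sequences and the class $\mlr$ of sequences of Martin-L\"of random degree are atoms of this algebra, and he asked what else it contains. V'yugin~\cite{V76,V82,V21} showed that it has infinitely many atoms and a non-zero atomless part. In his account of this history~\cite{V19}, he notes that the properties of the additional atoms have remained unstudied. Familiar classes of degrees give further non-zero elements. Kurtz and Kautz~\cite{Kurtz,Kautz} showed that the 1-generic reals are non-negligible. Bienvenu and Patey~\cite{BP} showed that the diagonally non-computable (DNC) functions which compute no random real are non-negligible, and obtained a strict hierarchy of DNC classes in the algebra. These examples differ from random reals in what they are able to compute.

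We look at the algebra through a basic operation on algorithms: run two of them independently and join the outputs. This turns the set of atoms into a commutative monoid (Lemma~\ref{lem:atoms}), whose product we write $\otimes$. Its unit is $\comp$, and $\mlr\otimes\mlr=\mlr$.

Can $\mlr$ be factored in a non-trivial way? By van Lambalgen's theorem~\cite{vL}, both halves of a random real are random. The corresponding statement for degrees would be that if $X$ and $Y$ are generated independently and $X\oplus Y$ has random degree, then each of them is computable or of random degree. This holds for algorithms which succeed with probability one~\cite{ZL}, and it would be an analogue of Ornstein's theorem that factors of Bernoulli shifts are Bernoulli~\cite{Orn}. We show that it is false, and that there is an additive invariant behind its failure.

\begin{theorem}[Main theorem]\label{thm:main}
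There is a Borel Turing-invariant function $q$ with values in $[-\infty,\infty]$ and, for each computable real $t$, an atom $\mlr_t$ on which $q=t$ outside a negligible set, such that
\[
\mlr_0=\mlr\qquad\text{and}\qquad \mlr_s\otimes\mlr_t=\mlr_{s+t}.
\]
For each $t$ and $\varepsilon>0$, some probabilistic algorithm succeeds with probability at least $1-\varepsilon$ and almost surely has its output in $\mlr_t$.
\end{theorem}

We call $q$ the \emph{charge}. If $X_1,\dots,X_k$ are generated independently by these algorithms, with charges $t_1,\dots,t_k$, then almost surely
\[
X_1\oplus\dots\oplus X_k\text{ has Martin-L\"of random degree}\iff t_1+\dots+t_k=0.
\]
The computable reals form an infinite-dimensional vector space over $\mathbb{Q}$, so every countable torsion-free abelian group embeds in the monoid of atoms. The proof also yields both of V'yugin's structural results inside the class of sequences which compute a random real (Corollary~\ref{cor:top}). It was known that a degree between two random degrees need not be random (Franklin and Turetsky, in~\cite{Blog}). Here this happens with positive probability.

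All our charged sequences compute random reals. The next theorem shows that this is unavoidable. In particular, 1-generic reals and the DNC functions of~\cite{BP} are almost never independent halves of a random degree.

\begin{theorem}\label{thm:halves}
Let $X$ and $Y$ be the outputs of two probabilistic algorithms run independently. Almost surely, if $X\oplus Y$ has Martin-L\"of random degree, then $X$ is computable or computes a Martin-L\"of random real.
\end{theorem}

Finally, one would like to know whether any atom besides Levin's two is \emph{natural}. As in Martin's conjecture, we take this to mean that its definition relativizes to an oracle $A$ in a degree-invariant way. Superscripts denote relativization.

\begin{theorem}\label{thm:cone}
Let $(\Ncal^A)_{A\in\cs}$ be a Borel family of classes such that whether $X\in\Ncal^A$ depends only on the degrees of $A$ and $A\oplus X$. Suppose that for all $A$ in some cone:
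\begin{itemize}
\item[(i)] $\Ncal^A$ is an atom of the Levin--V'yugin algebra relative to $A$;
\item[(ii)] outside an $A$-negligible set, every $X\in\Ncal^A$ belongs to $\Ncal^{A\oplus R}$ for almost every $R$.
\end{itemize}
Then $\Ncal^A\otimes\mlr^A=\mlr^A$ for all $A$ in some cone. For these $A$, either $\Ncal^A=\comp^A$, or $A\oplus X$ computes an $A$-random real for all $X\in\Ncal^A$ outside an $A$-negligible set.
\end{theorem}

Both of Levin's atoms satisfy (ii). We do not know how to remove this hypothesis, so Theorem~\ref{thm:cone} is only a partial answer to the question of natural atoms.

\subsection{Notation and terminology}

Sequences are elements of $\N^\N$, reals are elements of $\cs$, and $\lambda$ is the uniform measure on $\cs$. Random means Martin-L\"of random. The cylinder of a string $\sigma$ is $[\sigma]$. A \emph{block of depth $D$} is a non-empty finite union of cylinders of length $D$. For a non-empty compact set $K$, let $K[D]$ be the least block of depth $D$ containing it.

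A functional $\Gamma$ \emph{forces} $A$ into $B$ if $A$ is the union of the cylinders of finitely many strings, on each of which $\Gamma$ prints a string whose cylinder lies in $B$. This is a $\Sigma_1$ condition on blocks. If $\Gamma$ is total on a compact set $K$ and maps it into an open set $B$, then $\Gamma$ forces $K[D]$ into $B$ for all large $D$.

Let $M$ be the law of the infinite outputs of a universal probabilistic algorithm. It is a finite measure whose null sets are the negligible sets. We use the following standard facts and their relativizations.
\begin{itemize}
\item[(F1)] For a computable probability measure, almost every non-computable sequence has random degree. If the measure has no point masses, its distribution function maps it to $\lambda$ and almost surely preserves Turing degrees~\cite{ZL,Kautz}.
\item[(F2)] A $\lambda$-null set of random reals is negligible (Levin; see~\cite{V21}).
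\item[(F3)] The singleton of a non-computable sequence is negligible~\cite{dL}.
\end{itemize}

\begin{lemma}\label{lem:atoms}
Let $\mu\neq0$ be a finite measure which vanishes on negligible sets and for which every invariant Borel set is null or conull. Then $\mu$ is carried by an atom. Moreover, for any atoms $\mathbf a,\mathbf b$ there is an atom $\mathbf a\otimes\mathbf b$ which almost surely contains the join of independently generated members of $\mathbf a$ and $\mathbf b$.
\end{lemma}

\begin{proof}
Among the invariant $\mu$-conull Borel sets, take one of least $M$-measure. It is an atom, since in any invariant partition of it into two parts, one part is $\mu$-conull.

For the second assertion, apply the first to the image of $(M\uh\mathbf a)\times(M\uh\mathbf b)$ under the join. If $I$ is invariant, each set $\{Y:X\oplus Y\in I\}$ is invariant, hence null or conull in $\mathbf b$. The set of $X$ for which it is conull is invariant, hence null or conull in $\mathbf a$.
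\end{proof}

Two measures are \emph{Turing-separated} if some invariant Borel set is conull for one and null for the other.

\begin{lemma}\label{lem:iso}
If finite measures $\mu,\mu'$ are not Turing-separated, there are functionals $\Gamma,\Delta$ and a Borel set $G$ with $\mu(G)>0$ such that $\Delta\circ\Gamma$ is the identity on $G$ and $\Gamma_*(\mu\uh G)\ll\mu'$.
\end{lemma}

\begin{proof}
List all pairs $(\Gamma_k,\Delta_k)$, and let $D_k$ be the set on which $\Delta_k\circ\Gamma_k$ is the identity. Suppose that each $(\Gamma_k)_*(\mu\uh D_k)$ is singular to $\mu'$. Then some $\mu'$-conull Borel set $B$ is null for all of them, and its closure under Turing equivalence, $\bigcup_k(D_k\cap\Gamma_k^{-1}B)$, separates $\mu$ from $\mu'$. So one of these measures has a non-zero absolutely continuous part, which is its restriction to some Borel set $B$. Take $G=D_k\cap\Gamma_k^{-1}B$.
\end{proof}

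\begin{lemma}\label{lem:avg}
Let $\mu$ be a finite measure and $h\in L^1(\mu)$. For each $i$, let $\mathcal P_i$ be a finite family of disjoint sets of positive measure, each contained in a cylinder of length $i$. Write $h_P$ for the average of $h$ on $P$. Then $\sum_{P\in\mathcal P_i}\int_P|h-h_P|\,d\mu\to0$.
\end{lemma}

\begin{proof}
The sum is eventually zero if $h$ depends on finitely many coordinates. Such functions are dense in $L^1$, and the sum is $2$-Lipschitz in $h$.
\end{proof}

\subsection{Poisson fireworks}

In a fireworks argument~\cite{RS,BP}, an algorithm decides with small probability to wait for a computation that may never halt. V'yugin's delayed flows~\cite{V82} serve the same purpose. We use this device to sample Poisson variables whose means are only partially computable.

\begin{definition}
A \emph{schedule} consists of a computable sequence $(a_n)$ of positive rationals and a partial computable function $\psi:\N\to\mathbb Q\cap[0,1]$ such that
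\[
\sum_{\psi(n)\uparrow}a_n<\infty
\]
and infinitely many $n$ satisfy $a_n=1$ and $\psi(n)=0$.

A \emph{source} is a pair of total computable functions $c,t:\cs\to\mathbb R$ with $c>|t|$. Given a schedule, a \emph{sample} of the source is obtained as follows. Choose a real $R$ uniformly. Then choose independent Poisson variables $X(n)$ with means
\[
\ell_n=\begin{cases}a_n\bigl(c(R)+t(R)\psi(n)\bigr)&\text{if }\psi(n)\downarrow,\\ 0&\text{otherwise.}\end{cases}
\]
The sample is $X\oplus R$, which we identify with the sequence of pairs $(X(n),R(n))$. Its law is denoted by $\mu_{c,t}$.
\end{definition}

The reader may think of $c$ and $t$ as constants. The dependence on $R$ is needed only for Corollary~\ref{cor:top}.

\begin{lemma}[Sampling]\label{lem:sample}
For every source and $\varepsilon>0$, some probabilistic algorithm succeeds with probability at least $1-\varepsilon$ and, conditioned on success, has output law $\mu_{c,t}$.
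\end{lemma}

\begin{proof}
Fix a rational $C\geq2\max c$. For each $n$, draw a Poisson number of points with mean $Ca_n$. If there are none, put $X(n)=0$. Otherwise wait for $\psi(n)$ to converge, keep each point independently with probability $\ell_n/(Ca_n)$, and let $X(n)$ be the number kept.

Up to a null event, the algorithm succeeds exactly when no point is drawn outside the domain of $\psi$. This event has probability $\exp(-C\sum_{\psi(n)\uparrow}a_n)$ and is independent of all the other choices. Its probability can be brought above $1-\varepsilon$ by telling the algorithm finitely many of the $n$ at which $\psi$ diverges.
\end{proof}

\begin{lemma}[Superposition]\label{lem:sum}
The degree of the join of independent samples of $(c,t)$ and $(c',t')$ has the same law as the degree of a sample of the source
\[
c''(R\oplus R'\oplus U)=c(R)+c'(R'),\qquad t''(R\oplus R'\oplus U)=t(R)+t'(R').
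\]
\end{lemma}

\begin{proof}
Let the samples be $X\oplus R$ and $X'\oplus R'$. Put $N=X+X'$ and $W=N\oplus R\oplus R'$. Given $R$ and $R'$, the $N(n)$ are independent Poisson variables with means $\ell_n+\ell'_n$. Given $W$, the $X(n)$ are independent, and when $N(n)>0$ the variable $X(n)$ is binomial with parameters $N(n)$ and $\ell_n/(\ell_n+\ell'_n)$.

This conditional law is $W$-computable, because $\psi(n)$ converges whenever $N(n)>0$. It has no point masses, because almost surely $N(n)=1$ for infinitely many $n$ with $\psi(n)=0$. By (F1) relative to $W$, there is a uniform real $U$, independent of $W$, with $W\oplus U\equiv_T W\oplus X$. The left side is a sample of $(c'',t'')$, and the right side is equivalent to the join of the two given samples.
\end{proof}

\begin{lemma}[Neutral sources]\label{lem:neutral}
A sample of a source $(c,0)$ almost surely has random degree.
\end{lemma}

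\begin{proof}
Consider the computable measure obtained by using the mean $a_nc(R)$ at every $n$. Given $R$, the event that $X$ vanishes outside the domain of $\psi$ has positive probability, and conditioning on it gives the law of $X$ under $\mu_{c,0}$. So $\mu_{c,0}$ is absolutely continuous with respect to this measure, and (F1) applies.
\end{proof}

\section{Main result}

The three preceding lemmas hold for every schedule. What remains is to find one for which the Turing degree of a sample remembers $t$.

\begin{proposition}\label{prop:rigid}
There is a schedule such that, for all sources $(c,t)$, $(c',t')$ and all rationals $u<u'$, the measures $\mu_{c,t}\uh\{t<u\}$ and $\mu_{c',t'}\uh\{t'>u'\}$ are Turing-separated.
\end{proposition}

\subsection{Proof overview}

Suppose that the parameters are constant and that a Turing isomorphism $\Gamma$ carries $\mu=\mu_{c,t}$ to $\mu'=\mu_{c',t'}$, up to a density $f$. We leave $\psi(n)$ undefined and wait. If we wait forever, then $X(n)=0$ on both sides and the isomorphism still has to work. So at some finite stage it commits itself: it matches blocks $A_j$, which cover most of the first space, with blocks $B_j$ of the second, and $X(n)=0$ on all of them. The ratio $\mu(A_j)/\mu'(B_j)$ should then be close to the value of $f$ on $B_j$.

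Now we define $\psi(n)=v$. This multiplies all the ratios by
\[
\exp\bigl(a_n(c'-c)+a_n(t'-t)v\bigr).
\]
If $t\neq t'$, we can choose $v$ so as to move the ratios away from those found in the previous round. We repeat this forever with the same weight $a_n$. The ratios then fail to converge, which contradicts the existence of $f$. The attack does not apply to the join of two sources of opposite charges, because the probability that both vanish at $n$ does not depend on $v$.

There are three difficulties. First, an isomorphism need not map blocks onto blocks, so we trap $\Gamma^{-1}B_j$ between two blocks $A_j\subseteq A_j^+$ of almost equal measure. Second, it may work only on a set of positive measure, so we localize to a cylinder. Third, other strategies also have undefined values, and their later choices might undo ours. We give the lower-priority strategies weights too small to matter, and we give ourselves more possible values than the higher-priority strategies have possible responses.

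\subsection{The full construction and formal proof of correctness}

Define integers $P_e,K_e$ and weights $w_e$ by
\[
P_e=\prod_{d<e}(K_d+1),\qquad K_e=(e+1)P_e,\qquad w_0=1,\qquad w_{e+1}=\frac{w_e}{(e+2)K_e}.
\]
Then
\begin{equation}\label{eq:tail}
\sum_{d>e}w_d\leq\frac{2}{e+2}\cdot\frac{w_e}{K_e}.
\end{equation}
A \emph{requirement} consists of programs for two sources $(c,t)$ and $(c',t')$, two functionals $\Gamma,\Delta$, two strings $\sigma,\sigma'$, and rationals $u<u'$, $C>0$ and $\theta>0$. The programs need not be valid. We assign a requirement to each \emph{strategy} $e\in\N$, using each requirement infinitely often. Each stage is devoted to one strategy, and each strategy has infinitely many stages.

\medskip\noindent\textbf{Stage $s$, devoted to strategy $e$.}
\begin{itemize}
\item[(a)] If $e$ has no pending coordinate, give it the coordinate $s$ and put $a_s=w_e$. This begins a new \emph{round} of $e$. The coordinate is \emph{pending} until $\psi(s)$ is defined.
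\item[(b)] Otherwise put $a_s=1$ and $\psi(s)=0$. Let $n$ be the pending coordinate of $e$. Search for $s$ steps for a certificate and a surprising value $v\in\{1/K_e,2/K_e,\dots,1\}$, as defined below. If they are found, put $\psi(n)=v$, record the certificate, and end the round.
\end{itemize}
Each strategy leaves at most one coordinate pending forever, so this defines a schedule.

A \emph{guess} at stage $s$ is an extension $\phi$ of the current $\psi$ which gives the pending coordinate of each strategy $d$ either no value or one of its $K_d$ possible values. Let $\mu^\phi$ and $\mu'^\phi$ be the laws of the two sources on strings of length at most $s$, computed with $\phi$ in place of $\psi$. We write $\mu^0$ for the guess which adds no value. A block of depth $D\leq s$ is \emph{quiet} if $X(m)=0$ on it for every pending $m<D$. For valid sources, a quiet block has positive measure under every guess.

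Suppose that $e$ is in round $i\geq0$, with pending coordinate $n$. A \emph{certificate} is a finite family of triples of blocks $(A_j,B_j,A_j^+)$, of respective depths $D,D',D^+\in(n,s]$, satisfying the following conditions. Here $A=\bigcup_jA_j$ and $A^+=\bigcup_jA_j^+$.
\begin{itemize}
\item[(C1)] The $A_j^+$ are pairwise disjoint, and so are the $B_j$. We have $A_j\subseteq A_j^+\cap[\sigma]$ and $B_j\subseteq[\sigma']$. Each $A_j$ and each $B_j$ is quiet and lies in a cylinder of length $i$.
\item[(C2)] $\Gamma$ forces $A_j$ into $B_j$, and $\Delta$ forces $B_j$ into $A_j^+$.
\item[(C3)] $\mu^\phi(A^+\setminus A)<2^{-i}$ for every guess $\phi$.
\item[(C4)] $\mu^0(A)\cdot\exp\bigl(-C\sum\{a_m:m<D\text{ is pending}\}\bigr)>\theta$.
\end{itemize}
We write $A^{(i)}$ for $A$, and define a function on it by
\[
\rho_i^\phi(\omega)=\log\frac{\mu^\phi(A_j)}{\mu'^\phi(B_j)}\qquad(\omega\in A_j).
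\]
If $i>0$, the certificate recorded in round $i-1$ defines $A^{(i-1)}$ and $\rho_{i-1}^\phi$ in the same way. Its blocks $A_j,B_j$ are still quiet, and their depths are less than $n$.

A guess is \emph{high} if it adds values only for strategies $d<e$. There are at most $P_e$ high guesses. For a high guess $p$, let $(p,v)$ be the guess which also gives $n$ the value $v$. Put
\[
\delta=\frac{(u'-u)w_e}{3K_e},\qquad
E(p,v)=\bigl\{\omega\in A^{(i)}\cap A^{(i-1)}:|\rho_i^{p,v}(\omega)-\rho_{i-1}^p(\omega)|\leq\delta\bigr\}.
\]
The value $v$ is \emph{surprising} if $\mu^0(E(p,v))<\theta/2$ for every high guess $p$. In round $0$, every value is surprising.

For valid sources, being a certificate and being surprising are $\Sigma_1$ conditions, and they involve only the coordinates below the depths of the certificate. This completes the construction.

\medskip\noindent\textbf{Verification.} Suppose that Proposition~\ref{prop:rigid} fails for $\mu=\mu_{c,t}$, $\mu'=\mu_{c',t'}$ and $u<u'$. Lemma~\ref{lem:iso} gives $\Gamma$, $\Delta$ and $G\subseteq\{t<u\}$. After shrinking $G$, we may assume that $\Gamma(G)$ lies in a cylinder $[\sigma']$ on which $t'>u'$, and that all points of $G$ and of $\Gamma(G)$ have $X(m)=0$ whenever $\psi(m)\uparrow$. Fix a rational $C\geq2\max(c,c')$ and put
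\[
\kappa_D=\exp\Bigl(-C\sum_{m<D,\ \psi(m)\uparrow}a_m\Bigr),\qquad\kappa=\lim_D\kappa_D>0.
\]
By the density theorem, there is a string $\sigma$ with $t<u$ on $[\sigma]$, with $\mu(G\cap[\sigma])>0.95\,\mu[\sigma]$, and with $\kappa>0.95\,\kappa_{|\sigma|}$. Replace $G$ by $G\cap[\sigma]$ and choose a rational $\theta$ such that
\begin{equation}\label{eq:theta}
0.9\,\kappa_{|\sigma|}\,\mu[\sigma]<\theta<\kappa\,\mu(G).
\end{equation}
These data form a requirement. By~\eqref{eq:tail}, it is assigned to a strategy $e$ so large that
\begin{equation}\label{eq:large}
K_e>2P_e/\theta\qquad\text{and}\qquad C\sum_{d>e}w_d<\delta/4.
\end{equation}
The following claims concern this strategy.

\begin{claim}\label{cl:value}
Every certificate has a surprising value.
\end{claim}

\begin{proof}
We may assume $i>0$. Fix a high guess $p$. On $A_j$ we have $X(n)=0$, so $v$ enters $\mu^{p,v}(A_j)$ only through the factor $\exp(-w_et(R)v)$ under the integral over $R$. The same holds for $B_j$, with $t'$ in place of $t$. Since $t<u$ on $A_j$ and $t'>u'$ on $B_j$, any two possible values $v<v'$ satisfy
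\[
\rho_i^{p,v'}-\rho_i^{p,v}\geq w_e(u'-u)(v'-v)\geq3\delta.
\]
Thus the sets $E(p,v)$ are disjoint for distinct $v$, and at most $2/\theta$ of them have $\mu^0$-measure at least $\theta/2$. Altogether, the high guesses exclude at most $2P_e/\theta<K_e$ values.
\end{proof}

\begin{claim}\label{cl:rounds}
Every round ends.
\end{claim}

\begin{proof}
Suppose that the coordinate $n$ of round $i$ is pending forever. By~\eqref{eq:theta} there is a compact $L\subseteq G$ with $\kappa\mu(L)>\theta$. Partition $L$ into finitely many non-empty compact sets $L_j$ according to the first $i$ symbols of $\omega$ and of $\Gamma(\omega)$. Choose $D^+>n$ so large that the blocks $A_j^+=L_j[D^+]$ are disjoint and
\begin{equation}\label{eq:plus}
\mu(A^+\setminus L)+C\sum_{m\geq D^+,\ \psi(m)\uparrow}a_m<2^{-i}.
\end{equation}
Next take $B_j=\Gamma(L_j)[D']$ with $D'$ large, and then $A_j=L_j[D]$ with $D$ larger still. By compactness, (C2) holds, and so do the inclusion and disjointness conditions in (C1).

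At all sufficiently late stages, the pending coordinates below $D$ are exactly those at which $\psi$ diverges. At these stages all our blocks are quiet, and $\mu^0=\mu$ on strings of length at most $D$. The left side of (C4) is then $\kappa_D\mu(A)\geq\kappa\mu(L)>\theta$.

To check (C3), fix a guess $\phi$. The part of $A^+\setminus A$ on which $X$ vanishes at all pending coordinates below $D$ has $\mu^\phi$-measure at most its $\mu$-measure. On the remaining part, $X(m)\neq0$ for some pending $m\in[D^+,D)$, and each such event has probability at most $Ca_m$. So (C3) follows from~\eqref{eq:plus}.

We thus have one fixed certificate which is valid at all late stages. By Claim~\ref{cl:value} the search eventually succeeds, a contradiction.
\end{proof}

Let $\rho_i$ be the function given by the certificate recorded in round $i$ and the true measures $\mu,\mu'$.

\begin{claim}\label{cl:osc}
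For every $i>0$, the set of $\omega\in G\cap A^{(i)}\cap A^{(i-1)}$ with $|\rho_i(\omega)-\rho_{i-1}(\omega)|>\delta/2$ has measure at least $\theta/5$.
\end{claim}

\begin{proof}
Giving a value to a pending coordinate $m$ multiplies the measure of a quiet block by a factor between $\exp(-Ca_m)$ and $1$. Hence (C4) implies $\kappa_D\mu(A^{(i)})>\theta$. As $A^{(i)}\subseteq[\sigma]$, we have $D\geq|\sigma|$, so~\eqref{eq:theta} gives $\mu(A^{(i)})>0.9\,\mu[\sigma]$. The same holds for $A^{(i-1)}$ and for $G$. Therefore
\[
\mu(G\cap A^{(i)}\cap A^{(i-1)})>0.7\,\mu[\sigma]>0.7\,\theta.
\]
Consider the stage at which round $i$ ends with a value $v$. Let $p$ be the high guess which agrees with the final $\psi$ on the pending coordinates of the strategies $d<e$. The guess $(p,v)$ can be wrong only at pending coordinates of strategies $d>e$. By the observation above and~\eqref{eq:large}, both $|\rho_i-\rho_i^{p,v}|$ and $|\rho_{i-1}-\rho_{i-1}^p|$ are less than $\delta/4$.

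So the set where $|\rho_i-\rho_{i-1}|\leq\delta/2$ is contained in $E(p,v)$. The latter is empty or a quiet block of depth $D$, whence $\mu(E(p,v))\leq\mu^0(E(p,v))<\theta/2$.
\end{proof}

Let $f$ be the density of $\nu=\Gamma_*(\mu\uh G)$ with respect to $\mu'$. Then $0<f(\Gamma(\omega))<\infty$ for almost all $\omega\in G$.

\begin{claim}\label{cl:conv}
For every $\varepsilon>0$, the measure of $\{\omega\in G\cap A^{(i)}:|\rho_i(\omega)-\log f(\Gamma(\omega))|>\varepsilon\}$ tends to $0$ as $i\to\infty$.
\end{claim}

\begin{proof}
Since $\Delta\circ\Gamma$ is the identity on $G$, condition (C2) gives $G\cap A_j\subseteq G\cap\Gamma^{-1}B_j\subseteq A_j^+$. One of the guesses is correct, so (C3) gives
\begin{equation}\label{eq:sandwich}
\sum_j|\nu(B_j)-\mu(G\cap A_j)|\leq2^{-i}.
\end{equation}
For almost every $\omega\in G\cap A_j$,
\[
\exp\rho_i(\omega)=\frac{\mu(A_j)}{\mu(G\cap A_j)}\cdot\frac{\mu(G\cap A_j)}{\nu(B_j)}\cdot\frac{\nu(B_j)}{\mu'(B_j)}.
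\]
The first factor tends to $1$ in measure, by Lemma~\ref{lem:avg} applied to $\mu$ and the indicator of $G$. The second tends to $1$ in measure by~\eqref{eq:sandwich}. By Lemma~\ref{lem:avg} applied to $\mu'$ and $f$, the third factor is close to $f$ on $B_j$ outside a set whose $\mu'$-measure tends to $0$. The $\nu$-measure of this set also tends to $0$, so the third factor tends to $f\circ\Gamma$ in measure.
\end{proof}

By Claim~\ref{cl:rounds} there are infinitely many rounds, and Claim~\ref{cl:conv} with $\varepsilon=\delta/4$ contradicts Claim~\ref{cl:osc}. This proves Proposition~\ref{prop:rigid}.

\subsection{How is the charge read from a degree?}

Fix the schedule just built. There are only countably many sources. Hence, for rationals $u<u'$, there is a single invariant Borel set $I_{u,u'}$ which is conull for every measure $\mu_{c,t}\uh\{t<u\}$ and null for every measure $\mu_{c,t}\uh\{t>u'\}$. Define
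\[
q(x)=\inf\{u':x\in I_{u,u'}\text{ for some }u<u'\}.
\]
This function is Borel and Turing-invariant, and for every source
\begin{equation}\label{eq:charge}
q(X\oplus R)=t(R)\qquad\mu_{c,t}\text{-almost surely.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c>|t|$ be computable constants. The coordinates of a sample are independent, so by Kolmogorov's zero--one law every invariant Borel set is null or conull for $\mu_{c,t}$. By Lemmas~\ref{lem:atoms} and~\ref{lem:sample}, $\mu_{c,t}$ is carried by an atom $\mathbf a_{c,t}$. Lemmas~\ref{lem:sum} and~\ref{lem:neutral} give
\[
\mathbf a_{c,t}\otimes\mathbf a_{c',t'}=\mathbf a_{c+c',t+t'},\qquad\mathbf a_{c',0}=\mlr.
\]
Also $\mathbf a_{c,t}\otimes\mlr=\mathbf a_{c,t}$, because joining an independent uniform real to $R$ produces a uniform real. Thus $\mathbf a_{c+c',t}=\mathbf a_{c,t}$, so this atom does not depend on $c$. Call it $\mlr_t$. By~\eqref{eq:charge}, the invariant set $\{q=t\}$ has a non-negligible intersection with $\mlr_t$, and so contains it up to a negligible set. Lemma~\ref{lem:sample} provides the algorithms.
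\end{proof}

\begin{corollary}\label{cor:top}
The class of sequences which compute a random real contains infinitely many atoms and a non-zero atomless element of the Levin--V'yugin algebra.
\end{corollary}

\begin{proof}
Every sample computes $R$, so the class contains all the atoms $\mlr_t$. Now take $c=2$ and let $t(R)\in[0,1]$ be the number with binary expansion $R$. The charge of a sample is uniformly distributed, whereas $q$ is essentially constant on any atom. So this source gives measure zero to the union of the countably many atoms of the algebra.
\end{proof}

No comparison of computational strength with a fixed problem detects the charge. Indeed, a sample computes one uniform real and is computed from another. So it almost surely belongs to a given upward closed Borel class if and only if that class has Lebesgue measure one.

\section{Further results}

\subsection{Independent halves compute random reals}

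We now prove Theorem~\ref{thm:halves}. The idea is that an isomorphism with the uniform measure lets $X$ recognize pairs of events of almost equal probability. By Bessel's inequality, the errors will be square-summable.

We code all outputs as reals. Suppose that, with positive probability, $X$ is non-computable, $X$ computes no random real, and $X\oplus Y$ has random degree. Fix $\Gamma,\Delta$ such that the set $G$ of those pairs for which $\Gamma(X,Y)$ is random and $\Delta\Gamma(X,Y)=(X,Y)$ has positive probability. By the density theorem, after fixing finitely many random bits of each algorithm, we may assume that this probability exceeds $0.99$.

Let $\mu,\mu'$ be the laws of the infinite outputs, and $P=\mu\times\mu'$. By (F2), $\Gamma_*(P\uh G)\ll\lambda$. Discard the points where the density is very large or very small. We then still have $P(G)>0.99$ and, for some integer $C$,
\begin{equation}\label{eq:bilip}
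\lambda(\Gamma S)/C\leq P(S)\leq C\lambda(\Gamma S)\qquad\text{for all Borel }S\subseteq G.
\end{equation}
Let $G_1$ and $G_2$ be the sets of first and second coordinates whose sections in $G$ have measure greater than $0.8$. Each has measure greater than $0.95$. Put
\[
m=\mu\uh G_1,\qquad m'=\mu'\uh G_2,\qquad H=G\cap(G_1\times G_2),
\]
and let $f\leq C$ be the density of $\Gamma_*(P\uh H)$. By (F3), $m$ has no point masses. For $x\in G_1$, the section $H_x$ has measure greater than $0.75$.

Call a clopen set $B$ \emph{large} if, with probability greater than $0.7$, the second algorithm prints a string whose cylinder lies in $B$. This is a $\Sigma_1$ condition. It holds if $\mu'(B)>0.7$, and it implies
\begin{equation}\label{eq:largeB}
\mu'(H_x\cap B)>0.45\qquad\text{for all }x\in G_1.
\end{equation}

\begin{claim}\label{cl:upper}
There is an upper semicomputable monotone function $\overline P\geq m\times m'$ on clopen sets, with values in $[0,\infty]$, such that for all compact $K\subseteq G_1$, $L\subseteq G_2$ and every clopen $E$,
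\[
\inf\overline P\bigl(E\cap(A\times B)\bigr)\leq9C^4\,P\bigl(E\cap(K\times L)\bigr),
\]
the infimum being taken over clopen $A\supseteq K$ and $B\supseteq L$.
\end{claim}

\begin{proof}
For clopen $A$, let $\overline m(A)$ be the infimum of $3C\lambda(V)$ over the clopen sets $V$ with the following property: $A$ is covered by finitely many cylinders $[\alpha]$, each having a large $B_\alpha$ such that $\Gamma$ forces $[\alpha]\times B_\alpha$ into $V$. This function is upper semicomputable, and $m\leq\overline m$ by~\eqref{eq:bilip} and~\eqref{eq:largeB}.

Given a compact $K\subseteq G_1$, cover $\Gamma(H\cap(K\times\cs))$ by an open set $O$ of measure at most $Cm(K)+\eta$. For $x\in K$, take a compact subset of $H_x$ of measure greater than $0.7$. By compactness there are a prefix $\alpha$ of $x$ and a large $B_\alpha$ such that $\Gamma$ forces $[\alpha]\times B_\alpha$ into a clopen subset of $O$. Finitely many $[\alpha]$ cover $K$. As $\eta$ is arbitrary, $\inf_{A\supseteq K}\overline m(A)\leq3C^2m(K)$.

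Define $\overline m'$ symmetrically. Let $\overline P(E)$ be the infimum of $\sum_k\overline m(A_k)\overline m'(B_k)$ over finite covers of $E$ by clopen rectangles $A_k\times B_k$ on which both factors are finite. For the required estimate, write $E$ as a disjoint union of rectangles $[\alpha]\times[\beta]$ with all strings of the same length, and apply the preceding paragraph to each $K\cap[\alpha]$ and $L\cap[\beta]$.
\end{proof}

A \emph{split} $S$ consists of disjoint clopen sets $A_0,A_1$, called its \emph{halves}, a large set $B$, and clopen sets $V_i\subseteq W_i$ and $O_i$ for $i=0,1$, such that $\Delta$ forces $V_i$ into $A_i\times B$ and $\Gamma$ forces $O_i$ into $W_i$. Its \emph{size} and \emph{error} are
\[
\lambda_S=\lambda(V_0\cup V_1),\qquad
\varepsilon_S=\sum_{i=0,1}\Bigl(\lambda(W_i\setminus V_i)+\overline P\bigl((A_i\times B)\setminus O_i\bigr)\Bigr).
\]
A point of $H$ whose image is in $V_i$ belongs to $A_i\times B$. Any other point of $H\cap(A_i\times B)$ lies outside $O_i$ or has its image in $W_i\setminus V_i$. Therefore
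\begin{equation}\label{eq:split}
0\leq P\bigl(H\cap(A_i\times B)\bigr)-\int_{V_i}f\,d\lambda\leq C\varepsilon_S.
\end{equation}
The split is \emph{$N$-balanced} if $V_0$ and $V_1$ have equal measure inside every cylinder of length $N$.

\begin{claim}\label{cl:splits}
Let $A$ be clopen with $m(A)>\varepsilon$. For every $N$ and $\eta>0$ there is a finite family of $N$-balanced splits, whose halves are pairwise disjoint subsets of $A$, with total size greater than $\varepsilon/(2C)$ and total error less than $\eta$.
\end{claim}

\begin{proof}
Fix a small $\zeta>0$. Since $L^1(\mu')$ is separable, $A\cap G_1$ has a countable Borel partition such that, within each piece, any two sections $H_x$ differ by a set of measure less than $\zeta$. Inside these pieces choose finitely many disjoint compact sets $K$ of total measure greater than $\varepsilon$. For each $K$, choose a compact subset $L$ of one of its sections, with $\mu'(L)>0.75$. Then $P((K\times L)\setminus H)\leq\zeta m(K)$.

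We build a split from each pair $(K,L)$. Below, a \emph{tiny} quantity is one that we can make as small as we like. The finitely many measures
\[
F\mapsto\lambda\bigl(\Gamma(H\cap(F\times L))\cap[\tau]\bigr),\qquad|\tau|=N,
\]
have no point masses. By Lyapunov's convexity theorem, $K$ has a partition into two Borel sets which halves all of them. Shrink these two sets to compact sets $K_0,K_1$, and choose compact $T_i\subseteq H\cap(K_i\times L)$, losing a tiny measure each time. Now choose clopen sets in the following order:
\begin{itemize}
\item $W_i\supseteq\Gamma(T_i)$, exceeding it by a tiny measure;
\item $O_i\supseteq T_i$, forced by $\Gamma$ into $W_i$;
\item $A_i\supseteq K_i$ and $B\supseteq L$ such that $\overline P((A_i\times B)\setminus O_i)$ is at most $9C^4\zeta m(K_i)$ plus a tiny amount, using Claim~\ref{cl:upper}, and such that all the halves in the family are disjoint subsets of $A$;
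\item $V_i$ between $\Gamma(T_i)$ and $W_i$, forced by $\Delta$ into $A_i\times B$.
\end{itemize}
Finally, remove tiny clopen sets from $V_0$ and $V_1$ to make the split exactly $N$-balanced. Up to tiny terms, the total error is at most $9C^4\zeta$, and by~\eqref{eq:bilip} the total size is at least $(0.75-\zeta)\varepsilon/C$.
\end{proof}

We now enumerate a tree of clopen \emph{cells}, with root $\cs$. Let $A$ be the $k$-th cell created, counting from $0$. Choose $N$ so that the sets $V_i$ of all the splits leading to $A$ are unions of cylinders of length $N$. For $j=0,1,\dots$ in turn, search in the part of $A$ not yet covered for a family as in Claim~\ref{cl:splits}, with $\varepsilon=2^{-k-2}$ and $\eta=2^{-k-j}$. The halves of the splits found become the children of $A$.

If neither of two splits lies below the other, their halves are disjoint, and hence so are their sets $V_i$. Thus only finitely many families are found in $A$. By Claim~\ref{cl:splits}, the part of $A$ never covered has $m$-measure at most $2^{-k-2}$. So a set of $x\in G_1$ of measure at least $0.45$ passes through an infinite sequence $S_1,S_2,\dots$ of splits. Such an $x$ computes the real $b(x)$ which records the half it belongs to at each step.

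For a split $S$ of the tree, write $m_i=m(A_i)$, $m_S=m_0+m_1$ and $\beta_S=|m_0-m_1|/m_S$. We ignore splits with $m_S=0$, and write $x\in S$ for $x\in A_0\cup A_1$.

\begin{claim}\label{cl:bessel}
For $m$-almost every $x$, we have $\sum_{S\ni x}\beta_S^2<\infty$.
\end{claim}

\begin{proof}
Put $h_S=1_{V_0}-1_{V_1}$, and let $g_i$ be the $m$-average of $\mu'(H_x\cap B)$ on $A_i$. By~\eqref{eq:split}, $|m_0g_0-m_1g_1|\leq|\langle f,h_S\rangle|+C\varepsilon_S$. By~\eqref{eq:largeB}, $g_i>1/3$. Hence
\[
\frac{\beta_S}{3}\leq\frac{|\langle f,h_S\rangle|}{m_S}+\frac{C\varepsilon_S}{m_S}+\frac{\min(m_0,m_1)\,|g_0-g_1|}{m_S},
\]
where the last term is zero if a half is null. We show that each of the three terms is square-summable along almost every $x$. We use the fact that if $z_S\geq0$ and $\sum_Sz_S<\infty$, then $\sum_{S\ni x}z_S/m_S$ is integrable, and so almost surely finite.

The functions $h_S$ are orthogonal in $L^2(\lambda)$. Indeed, two of them have disjoint supports unless one split lies below the other, and in that case orthogonality follows from balance. Bessel's inequality gives $\sum_S\langle f,h_S\rangle^2/\lambda_S<\infty$, omitting splits of size zero. Moreover $\sup_{S\ni x}\lambda_S/m_S$ is almost surely finite: the topmost splits with $\lambda_S>Tm_S$ have disjoint sets $V_i$, so their total $m$-measure is at most $1/T$. This handles the first term.

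The second term is even summable, since $\sum_S\varepsilon_S<\infty$.

For the third, let $F_i$ be the $m$-average on $A_i$ of the $L^2(\mu')$-valued function $x\mapsto1_{H_x}$. Then $|g_0-g_1|\leq\|F_0-F_1\|$. The functions $\sqrt{m_0m_1/m_S}\,(1_{A_0}/m_0-1_{A_1}/m_1)$ are orthonormal in $L^2(m)$. Bessel's inequality therefore gives $\sum_S(m_0m_1/m_S)\|F_0-F_1\|^2\leq1$. This suffices, because $\min(m_0,m_1)^2\leq m_0m_1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:halves}]
If $x$ lies in the half $A_i$ of its $n$-th split, put $\xi_n(x)=2m_i/m_{S_n}-1$. Put $\xi_n(x)=0$ if there is no such split. Given $S_n$, the variable $\xi_n$ has absolute value $\beta_{S_n}$ and mean $\beta_{S_n}^2$. By Claim~\ref{cl:bessel} and the convergence theorem for martingales with summable conditional variances, $\sum_n\xi_n$ converges almost surely. So there are a constant $T$ and a set $Q\subseteq G_1$ of positive measure on which $b$ is total and all the products $\Pi_n=\prod_{k\leq n}(1+\xi_k)$ are at most $T$.

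For a non-null half we have $m_i/(1+\xi_n)=m_{S_n}/2$. By induction on $n$, the integral of $1/\Pi_n$ over the set of $x$ whose first $n$ bits under $b$ form a given string is at most $2^{-n}$. Hence $b_*(m\uh Q)\leq T\lambda$, and $b(x)$ is random for almost every $x\in Q$. But no member of $G_1$ computes a random real, a contradiction.
\end{proof}

\subsection{Degree-invariant atoms}

The proof of Theorem~\ref{thm:cone} adapts the fixed point argument behind Levin's neutral measure~\cite{L76,DM}. We use the Kakutani--Glicksberg theorem~\cite{Gl}: a correspondence from a non-empty compact convex subset of a locally convex Hausdorff space to itself, with closed graph and non-empty convex values, has a fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Consider the set of oracles $A$ such that $X\oplus R\in\mlr^A$ for $M^A$-almost every $X\in\Ncal^A$ and almost every $R$. It is Borel and Turing-invariant. By Martin's cone theorem~\cite{Ma68,Ma75}, such a set contains a cone if it meets every cone. So fix $Z$ in the cone of the hypothesis. We shall find a suitable $A\geq_TZ$.

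Let $(E_i)$ list the clopen subsets of $\cs\times\cs$. Given a probability measure $\pi$ on this space, let $P_\pi$ be the law of an array $U$ of independent bits whose $i$-th row has mean $(1+\pi(E_i))/3$. This law has no point masses. Almost surely $U$ computes $\pi$: by Hoeffding's inequality and the Borel--Cantelli lemma, for all but finitely many $(i,k)$ the first $8^{i+k}$ bits of row $i$ estimate its mean within $2^{-k}$.

Draw $U$ from $P_\pi$ and run the universal algorithm with oracle $Z\oplus U$. Let $\nu_\pi(E_i)$ be the probability that, at some finite time, $U$ and the output printed so far guarantee that the pair (array, output) lies in $E_i$. This is the probability of a fixed open event, so it is lower semicontinuous in $\pi$. Hence the correspondence
\[
\pi\mapsto\{\pi':\pi'(E_i)\geq\nu_\pi(E_i)\text{ for all }i\}
\]
has closed graph and convex values. Its values are non-empty, as one sees by padding finite outputs with zeros. Let $\pi$ be a fixed point. It dominates the joint law of the array and the output on successful runs.

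Draw $U,U'$ independently from $P_\pi$, and put $A=Z\oplus U$ and $A'=Z\oplus U'$. By (F1), $A\oplus U'\equiv_TA\oplus R$ for a uniform real $R$ independent of $A$, and symmetrically for $A'$. By (ii) and Fubini's theorem, almost surely
\begin{equation}\label{eq:both}
M^A\bigl(\Ncal^A\setminus\Ncal^{A\oplus A'}\bigr)=0=M^{A'}\bigl(\Ncal^{A'}\setminus\Ncal^{A\oplus A'}\bigr).
\end{equation}
Let $I=\{X:U'\oplus X\in\mlr^A\}$. This class is Turing-invariant relative to $A\oplus A'$. For fixed $U$, the joint law of $U'$ and an output generated with oracle $A'$ is dominated by the $A$-computable measure $\pi$, and $U'$ is almost surely not $A$-computable. So by (F1) relative to $A$, the class $I$ is almost surely $M^{A'}$-conull.

By the second equality in~\eqref{eq:both}, $I$ meets the atom $\Ncal^{A\oplus A'}$ in a set which is not $(A\oplus A')$-negligible. It therefore contains this atom up to an $(A\oplus A')$-negligible set, and any such set is $M^A$-null. By the first equality, $M^A$-almost every $X\in\Ncal^A$ lies in $I$. Replacing $U'$ by $R$ and applying Fubini's theorem once more, we see that $A=Z\oplus U$ is as required for almost every $U$.

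The last assertion of the theorem follows from Theorem~\ref{thm:halves} relative to $A$ and the fact that $\Ncal^A$ is an atom.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:halves} show what an independent half of a random degree inherits from the whole. Unless it is computable, it inherits the power to compute a random real. It need not inherit a random degree, and the obstruction can be cancelled by the other half.

The atoms $\mathbf a$ such that $\mathbf a\otimes\mlr=\mathbf a$ and $\mathbf a\otimes\mathbf b=\mlr$ for some $\mathbf b$ form a countable abelian group. Although the individual atoms $\mlr_t$ depend on our schedule, this group is defined without any arbitrary choice, and we have shown that it has infinite rank.

We leave three questions open. Does every member of this group come from a Poisson source? Does $\mathbf a\otimes\mlr=\mlr$ imply that $\mathbf a$ is $\comp$ or $\mlr$? Can hypothesis (ii) be removed from Theorem~\ref{thm:cone}? Positive answers to the last two, in relativized form, would show that Levin's two atoms are the only degree-invariant ones.

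\end{document}
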